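\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Exact correlation sets and optimal randomness in prepare-and-measure quantum multi-chain-shaped networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the hierarchy of Jia et al.\ for prepare-and-measure (P\&M) quantum multi-chain-shaped networks is exact at a finite level. For every inner-product matrix, this happens if and only if at most one chain has a choice of inputs. Level one is exact for a single chain, and level two for a chain and an eavesdropper, whatever the number of receivers. We then use the exact description to extend randomness certification from two sequential receivers to any number $m$. First, for BB84 states with small depolarizing noise $\eps$, we prove that the largest von Neumann entropy certifiable against a quantum eavesdropper is $\Theta(\min\{m,1/\eps\})$ bits per transmitted qubit. With binary outputs, the largest certifiable min-entropy is $\min\{m,\log_2(1/\eps)\}-O(1)$. Second, we prove the same two laws device-independently for one noisy entangled pair of qubits, with only two settings at the remote party. The unbounded randomness of sequential measurements is therefore cut off by any nonzero depolarizing noise, and $m$ bits tolerate noise of order exactly $1/m$.
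\end{abstract}
\maketitle

\section{Introduction}

Quantum correlations allow one to certify properties of devices that are not trusted, such as the randomness of their outputs \cite{Pironio}. A certificate of this kind is an optimization over all quantum explanations of the data. The standard tool for it is the NPA-hierarchy of semi-definite programs (SDPs) \cite{NPA}. Wang et al.\ extended the hierarchy to prepare-and-measure (P\&M) networks in which only the inner products of the prepared states are known \cite{Wang}, and Bowles et al.\ extended it to sequential Bell tests \cite{Bowles}. Jia et al.\ combined the two extensions to treat P\&M multi-chain-shaped networks \cite{Jia}. Their hierarchy converges in the limit of infinite level. For two receivers, they recovered numerically the trade-off for sequential random access codes \cite{Mohan} and computed bounds on the min-entropy. Whether a finite level is exact was left open. In the simplest Bell scenario, no finite level is \cite{Chaturvedi,Pakhunov}.

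Long chains are of particular interest for randomness. One measurement on a qubit certifies at most two bits \cite{DAriano,APVW}. Curchod et al.\ showed that a sequence of measurements on a pure entangled pair certifies arbitrarily many \cite{Curchod}. They noted that their scheme needs exponentially many settings and that their proof gives no quantitative control of noise. Bowles et al.\ robustly certified more than $2.3$ bits with two receivers by numerical means \cite{Bowles}. Other works treat steering scenarios \cite{Coyle}, experimental imperfections \cite{Foletto} and robust two-receiver protocols \cite{Padovan}. In the P\&M setting, Ref.~\cite{Roch} gives conditions under which each of several maximum-confidence measurements certifies some randomness. To our knowledge, it was not known how the randomness of a long chain scales with the noise, or whether its von Neumann entropy stays bounded at fixed noise.

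In this paper, we answer both the question of exactness and the question of scaling. We show that the hierarchy of Ref.~\cite{Jia} terminates precisely when at most one chain has a choice of inputs. The quantum set is then described by positive matrices whose size is the rank of the inner-product matrix. All four applications in Ref.~\cite{Jia} belong to this case.

We apply this description to chains of $m$ receivers under depolarizing noise $\eps$. First, we give a protocol with BB84 states and binary inputs and outputs that certifies $\Omega(\min\{m,1/\eps\})$ bits. Its measurements are very weak, whereas those of Ref.~\cite{Curchod} are nearly projective. We also construct an attack showing that no protocol does better by more than a constant factor, and we find the optimal min-entropy for binary outputs up to an additive constant. Second, we carry these results over to the device-independent scenario of Refs.~\cite{Curchod,Bowles}. All bounds are analytic.

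\section{The networks and their quantum correlations}

We use the model of Ref.~\cite{Jia}. A source encodes $z\in\{1,\dots,n\}$ in a pure state, and only the inner-product matrix $\lambda$ is trusted. Let $d$ be its rank, and fix vectors $|\psi_z\rangle$ spanning $\mathbb C^d$ with $\langle\psi_z|\psi_{z'}\rangle=\lambda_{zz'}$. An unknown isometry $V$ distributes $|\phi_z\rangle=V|\psi_z\rangle$ to $c$ chains. Each receiver has finitely many inputs and finitely many outputs, with at least two outputs. It passes to the next receiver a system of any dimension, which may include classical data. We call a chain \emph{active} if one of its receivers has at least two inputs, and \emph{passive} otherwise.

A \emph{history} of a chain of length $m$ is a list $h=(y_1,b_1,\dots,y_i,b_i)$ of inputs and outputs, with $0\le i\le m$. We write $hyb$ for its extension by one step. After dilation, a chain is described by projectors satisfying
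\begin{equation}
B_\emptyset=I,\qquad \sum_b B_{hyb}=B_h,\qquad B_{hyb}B_{hyb'}=\delta_{bb'}B_{hyb}
\label{relations}
\end{equation}
for every $y$ \cite[Fact~1]{Bowles}. These are the sequential conditions of Ref.~\cite{Jia}, with normalization. Operators of different chains commute. The probability of given histories is the expectation in $|\phi_z\rangle$ of the product of their projectors. We denote the set of these correlations by $Q(\lambda)$.

\section{The termination of the adapted NPA-hierarchy}

For $2k\ge c$, level $k$ of the hierarchy asks for linear functionals $L_{zz'}$ on polynomials of degree at most $2k$ in the projectors. They must respect the relations above, reproduce the probabilities and satisfy
\begin{equation}
L_{zz'}(I)=\lambda_{zz'},\qquad G=\big[L_{zz'}(S^\dagger S')\big]_{(z,S),(z',S')}\ge0,
\end{equation}
where $S,S'$ range over words of length at most $k$. The feasible correlations form a set $Q_k(\lambda)\supseteq Q(\lambda)$. For which networks does equality hold at some $k$?

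\begin{theorem}\label{termination}
Let $\lambda$ be any inner-product matrix.

(a) Suppose that all chains except possibly the first are passive, and let $e$ be the joint output of the other $c-1$ chains. Then $Q_c(\lambda)=Q(\lambda)$. A correlation belongs to this set if and only if there are $d\times d$ matrices with
\begin{equation}
M_{h,e}\ge0,\qquad \sum_e M_{\emptyset,e}=I,\qquad \sum_b M_{hyb,e}=M_{h,e},
\label{exact}
\end{equation}
such that $p(\mathbf b,e|\mathbf y,z)=\langle\psi_z|M_{h,e}|\psi_z\rangle$ for each complete history $h=(\mathbf y,\mathbf b)$.

(b) If at least two chains are active, then $Q_k(\lambda)\ne Q(\lambda)$ for every $k$.
\end{theorem}

To prove (a), take a feasible point at level $c$. Let $\Pi_{h,e}$ be the product of $B_h$ and the projectors of the passive chains. It has degree at most $c$ and satisfies $\Pi_{h,e}^\dagger\Pi_{h,e}=\Pi_{h,e}$. Hence the $n\times n$ matrix $\Gamma_{h,e}=[L_{zz'}(\Pi_{h,e})]$ is positive. By Eq.~\eqref{relations},
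\[
\sum_b\Gamma_{hyb,e}=\Gamma_{h,e},\qquad \sum_e\Gamma_{\emptyset,e}=\lambda=\Psi^\dagger\Psi,
\]
where $\Psi$ has columns $|\psi_z\rangle$. Thus $0\le\Gamma_{h,e}\le\lambda$, and $\Gamma_{h,e}$ vanishes on $\ker\Psi$. Since $\Psi$ is onto, $\Gamma_{h,e}=\Psi^\dagger M_{h,e}\Psi$ for a unique $M_{h,e}\ge0$. These matrices satisfy Eq.~\eqref{exact} and give the right probabilities.

Conversely, suppose Eq.~\eqref{exact} holds. The isometry $V=\sum_e M_{\emptyset,e}^{1/2}\otimes|e\rangle^{\otimes c}$ gives each chain a copy of $e$, and gives the system $\mathbb C^d$ to the first chain. A receiver in that chain who knows $(h,e)$ and has input $y$ applies
\begin{equation}
K_b=M_{hyb,e}^{1/2}M_{h,e}^{-1/2}
\label{kraus}
\end{equation}
and forwards $(hyb,e)$ with the system. The inverse is taken on the support, and the instrument is completed arbitrarily on the kernel. Supports decrease along a history, so the product of the Kraus operators telescopes to $M_{h,e}^{1/2}$. The correlation is therefore quantum, which proves (a).

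Equation~\eqref{kraus} is the usual realization of a quantum strategy or comb \cite{GW,CDP}. Related descriptions for a single receiver and an eavesdropper appear in Refs.~\cite{Supic,Schlosser}. For the $2\to1$ sequential random access code, part (a) replaces the $68\times68$ relaxation of Ref.~\cite{Jia} by an exact program with sixteen $2\times2$ blocks.

For (b), we use Theorem~1 of Ref.~\cite{Chaturvedi}. It states that, with two parties, two inputs and two outputs, every NPA relaxation built on a finite list of words admits a nonquantum correlation. Tensor-product and commuting realizations give the same set in that scenario. Let $\ell$ be such a nonquantum moment functional at level $k$.

Label inputs and outputs by $0,1,\dots$. In each of two active chains, select a receiver with at least two inputs. On input $y$, let this receiver use the formal binary measurement number $\min\{y,1\}$ of the corresponding Bell party. Let all other receivers output $0$. This defines a substitution $\pi$ sending each history projector to $0$, $I$ or a Bell projector. It respects all relations and does not increase degrees. The functionals $L_{zz'}=\lambda_{zz'}\,\ell\circ\pi$ are feasible, because their moment matrix is the tensor product of $\lambda$ and a positive matrix. A quantum realization of their correlation, restricted to one $z$ and to the two selected receivers, would realize the correlation of $\ell$. This proves (b).

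\section{The Applications}

Let Bob$_1,\dots,$Bob$_m$ form a chain, and let an eavesdropper Eve hold the other output $E$ of the channel. Randomness is generated with fixed inputs $z^*$ and $\mathbf y^*$. For an observed correlation $P$, define
\begin{equation}
H(P)=\inf H(\mathbf b|E),\qquad H_{\min}(P)=\inf\big[-\log P_{\rm guess}(\mathbf b|E)\big].
\end{equation}
The infima run over all realizations of $P$ with inner products $\lambda$ on separable spaces $\mathcal H_B\otimes\mathcal H_E$. Logarithms are in base two, except for $\ln$. The von Neumann entropy gives the asymptotic extraction rate in independent, identical rounds, and it is never smaller than the min-entropy \cite{TCR,FAR}. Reference~\cite{Jia} uses the min-entropy. Once her measurement is fixed, Eve is a passive chain, so Theorem~\ref{termination} computes $H_{\min}(P)$ exactly.

We model noise by $\mathcal D_\eps(X)=(1-\eps)X+\eps\tr(X)I/d$. Call $P$ \emph{$\eps$-noisy} if some chain produces it from the states $\mathcal D_\eps(|\psi_z\rangle\langle\psi_z|)$. This condition describes the honest experiment and does not restrict Eve. Let $H^*(m,\eps)$ be the supremum of $H(P)$ over all $\eps$-noisy $P$ with $m$ receivers, all finite alphabets and all $z^*,\mathbf y^*$. Define $H^*_{\min}(m,\eps)$ in the same way, with binary outputs.

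\subsection{The P\&M one-chain-shaped network with an eavesdropper}

\begin{theorem}\label{randomness}
Let $\lambda$ be the inner-product matrix of the BB84 states. For $m\ge2$ and $0<\eps\le1/1500$,
\begin{align}
\min\Big\{\frac m{16},\frac1{24000\,\eps}\Big\}&\le H^*(m,\eps)\le\min\Big\{2m,\ 2+\frac9\eps\Big\},\label{lawH}\\
\min\Big\{m,\log\frac1\eps\Big\}-12&\le H^*_{\min}(m,\eps)\le\min\Big\{m,\log\frac1\eps\Big\}.\label{lawmin}
\end{align}
The lower bounds need only binary inputs and outputs, and no classical communication along the chain. The upper bounds hold for every source of rank two and every $0<\eps<1$. For a source of any rank $d$ and $\eps\le1/2$, we have $H^*(m,\eps)=O_d(\eps^{-1}\log(1/\eps))$, uniformly in $m$.
\end{theorem}

\subsubsection{Randomness certification based on weak measurements}

Take $N+1$ receivers with outputs $b=\pm1$, and positive numbers $\theta_1,\dots,\theta_N$ with $\sum_i\theta_i^2\le1/4$. On input $0$, Bob$_i$ with $i\le N$ applies
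\begin{equation}
K_b=\frac{\ee^{b\theta_i\sigma_z/2}}{\sqrt{2\cosh\theta_i}}.
\label{weak}
\end{equation}
This is a measurement of $\sigma_z$ with sharpness $\eta_i=\tanh\theta_i$. Put $q_i=(1+\eta_i)/2$. On input $1$, each receiver measures $\sigma_x$ projectively. The last receiver does so on either input. Randomness is generated from the state $|0\rangle$ with all inputs equal to $0$. It suffices to bound the entropies of the first $N$ outputs.

For a string $s=(b_1,\dots,b_i)$ of outputs on inputs $0$, with $0\le i\le N$, set
\[
u_s=\sum_{j\le i}b_j\theta_j,\qquad w_s=\frac{\cosh u_s}{\prod_{j\le i}2\cosh\theta_j}.
\]
Here $w_s$ is the probability of $s$ on the maximally mixed state. The uniform average of $\cosh(lu_s)$ over strings of length $i$ is $\prod_{j\le i}\cosh(l\theta_j)$. For $l\ge1$ we have $\cosh(l\theta)/\cosh\theta\le\ee^{(l^2-1)\theta^2/2}$, since $x^2/2-\ln\cosh x$ increases on $x\ge0$. Expanding $\cosh^3u$ and $\cosh^5u$ therefore gives
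\begin{equation}
\sum_{|s|=i}w_s\cosh^2u_s\le\frac{\ee+3}4<\frac32,\qquad
\sum_{|s|=i}w_s\cosh^4u_s\le\frac{\ee^3+5\ee+10}{16}<\frac{44}{16}.
\label{moments}
\end{equation}

Let $p(s;b|z)$ be the probability of $s$ followed by output $b$ on input $1$. Our test uses the observable quantities
\begin{equation}
\delta_s=p(s|0)+\ee^{2u_s}p(s|1)-\ee^{u_s}\sum_b b\,[p(s;b|+)-p(s;b|-)],
\qquad \Delta=\max_{i}\sum_{|s|=i}\delta_s.
\label{witness}
\end{equation}
If $T_{s;b}$ is the effect on $\mathbb C^2$ of the event $(s;b)$, then
\[
\delta_s=\sum_b\langle\chi_b|T_{s;b}|\chi_b\rangle,\qquad |\chi_b\rangle=|0\rangle-b\,\ee^{u_s}|1\rangle.
\]
The noiseless effect is supported on $\ee^{u_s/2}|0\rangle+b\,\ee^{-u_s/2}|1\rangle$, which is orthogonal to $|\chi_b\rangle$. With noise we therefore have $\delta_s=\eps w_s(1+\ee^{2u_s})$. The symmetry $s\mapsto-s$ and Eq.~\eqref{moments} give
\begin{equation}
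\Delta\le3\eps.
\end{equation}

Now take any realization of the observed correlation and any measurement of Eve, with outcome $e$. Define
\[
a_{s,e}=p(s,e|0),\qquad \tilde a_{s,e}=\ee^{2u_s}p(s,e|1),\qquad \xi_{s,e}=\big|\sqrt{a_{s,e}}-\sqrt{\tilde a_{s,e}}\big|.
\]
By Eq.~\eqref{exact}, $T_{s;b}=\sum_eT_{s;b,e}$ with $T_{s;b,e}\ge0$ and $\sum_bT_{s;b,e}=M_{s,e}$. Positivity and the Cauchy--Schwarz inequality yield $\ee^{u_s}\sum_b|\langle0|T_{s;b,e}|1\rangle|\le\sqrt{a_{s,e}\tilde a_{s,e}}$. Hence $\sum_b\langle\chi_b|T_{s;b,e}|\chi_b\rangle\ge\xi_{s,e}^2$, and
\begin{equation}
\sum_e\xi_{s,e}^2\le\delta_s\qquad\text{for every $s$ and every measurement of Eve.}
\label{key}
\end{equation}
Thus Eve's outcome barely changes the likelihood ratio of the two states $|0\rangle$ and $|1\rangle$. We next show that this prevents her from predicting the next output. The argument uses only Eq.~\eqref{key} and $\sum_{|s|=i}\delta_s\le\Delta$.

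Fix a step $i$, drop the index on $\theta,\eta,q$, and let $|s|=i-1$. Marginalizing over $b_i$ gives
\[
a_{s,e}=a_{s+,e}+a_{s-,e},\qquad \tilde a_{s,e}=\ee^{-2\theta}\tilde a_{s+,e}+\ee^{2\theta}\tilde a_{s-,e}.
\]
With $x=a-\tilde a$, these identities imply
\[
2\sinh(2\theta)\,(a_{s+,e}-q\,a_{s,e})=x_{s,e}-\ee^{-2\theta}x_{s+,e}-\ee^{2\theta}x_{s-,e}.
\]
Since $q\ge1/2$, it follows that
\begin{equation}
\max_b a_{sb,e}\le q\,a_{s,e}+\frac{|x_{s,e}|+\ee^{2\theta}\sum_b|x_{sb,e}|}{2\sinh2\theta}.
\end{equation}
Let $\mathcal A$ be any set of pairs $(s,e)$, and let $g=\sum_{\mathcal A}a_{s,e}$. We have $|x|\le2\sqrt a\,\xi+\xi^2$. By Eq.~\eqref{key} and Cauchy--Schwarz, both $\sum_{\mathcal A}|x_{s,e}|$ and $\sum_{\mathcal A}\sum_b|x_{sb,e}|$ are at most $2\sqrt{g\Delta}+\Delta$. Using $(1+\ee^{2\theta})/(2\sinh2\theta)=q/\eta$ and $\eta\le1$, we obtain
\begin{equation}
\sum_{\mathcal A}\max_b a_{sb,e}\le qg+\frac q\eta\big(2\sqrt{g\Delta}+\Delta\big)\le q\Big(\sqrt g+\frac{\sqrt\Delta}\eta\Big)^2.
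\label{step}
\end{equation}
Equation~\eqref{key} holds for each string separately, so Eq.~\eqref{step} remains valid if Eve's measurement depends on $s$.

For the von Neumann entropy, let $\mathcal A$ contain all pairs, so that $g=1$. Then $P_{\rm guess}(b_i|b_1\cdots b_{i-1}E)\le q_i(1+\sqrt\Delta/\eta_i)^2$. Choose $\theta_i=1/(2\sqrt N)$, for which $\eta_i\le\theta_i$ and $\eta_i^{-2}\le4N+1$. The chain rule, with each term bounded below by its min-entropy, gives
\begin{equation}
H(P)\ge N\Big[1-\log\Big(1+\frac1{2\sqrt N}\Big)-2\log\Big(1+\sqrt{(4N+1)\Delta}\Big)\Big].
\label{rate}
\end{equation}
The entropy per receiver tends to one bit whenever $N\to\infty$ and $N\eps\to0$. For example, the formula gives more than $13$ bits for $(\eps,N)=(10^{-4},50)$ and more than $670$ bits for $(10^{-6},1000)$.

For Eq.~\eqref{lawH}, take $N=\min\{m-1,\lfloor1/(1500\eps)\rfloor\}$ and give any remaining receivers constant outputs. Then $(4N+1)\Delta\le1/100$, and the bracket is at least $1-\log1.5-2\log1.1>1/8$. Since $N\ge\min\{m/2,1/(3000\eps)\}$, the lower bound follows.

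For the min-entropy, let $e$ be Eve's guess of the first $N$ outputs, and let $g_i$ be the probability that its first $i$ bits are correct. Apply Eq.~\eqref{step} to the pairs in which $s$ is a prefix of $e$. This gives $\sqrt{g_i}\le\sqrt{q_i}\,(\sqrt{g_{i-1}}+\sqrt\Delta/\eta_i)$ with $g_0=1$, so
\[
\sqrt{g_N}\le\prod_{i=1}^N\sqrt{q_i}+\sqrt\Delta\sum_{i=1}^N\frac1{\eta_i}\prod_{j=i}^N\sqrt{q_j}.
\]
Choose $N=m-1$ and $\theta_i=\frac15(\frac9{10})^{N-i}$. Then $\sum\theta_i^2<1/4$ and $\sum\theta_i\le2$. Moreover, $q_i\le\min\{0.6,\ee^{\theta_i}/2\}$ and $\eta_i\ge0.98\,\theta_i$. Summing the geometric series gives
\begin{equation}
\sqrt{P_{\rm guess}(\mathbf b|E)}\le4\cdot2^{-m/2}+29\sqrt\Delta.
\label{guess}
\end{equation}
As $4+29\sqrt3<2^6$, this proves the lower bound in Eq.~\eqref{lawmin}.

\subsubsection{The attack on arbitrarily long chains}

Consider any honest chain, with effects $M_h$ on $\mathbb C^d$. Write $M_h=d\,w_hY_h$, where $w_h=\tr(M_h)/d$ and $Y_h$ lies in the set $\Omega$ of density matrices. We discard histories with $w_h=0$. For each input $y$,
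\[
Y_h=\sum_bp_bY_{hyb},\qquad p_b=w_{hyb}/w_h.
\]
Eve reproduces the noisy correlation if she supplies a chain with effects $\mathcal D_\eps(M_h)$. She will share a classical seed $\omega$ with this chain and leave the transmitted state untouched.

The upper bound in Eq.~\eqref{lawmin} is now immediate. With probability $\eps$, the chain ignores the state and uses the seed to draw its outputs with the probabilities $p_b$. Otherwise it acts honestly. Hence $P_{\rm guess}\ge\eps$, and $P_{\rm guess}\ge2^{-m}$ always holds for binary outputs.

To bound the von Neumann entropy, we build a chain in which most receivers do not measure at all. Suppose that we have probability measures $\mu_Y$ on $\Omega$, one for each $Y\in\Omega$, and a function $\Phi:\Omega\to[0,C]$ with the following properties. Whenever $Y=\sum_bp_bY_b$ is a convex combination and $\nu=\sum_bp_b\mu_{Y_b}$,
\begin{itemize}
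\item[$(i)$] the mean of $\mu_Y$ is $\mathcal D_\eps(Y)$;
\item[$(ii)$] $\mu_Y\preceq\nu$, meaning that $\int f\,d\mu_Y\le\int f\,d\nu$ for all continuous convex $f$;
\item[$(iii)$] $\|\mu_Y-\nu\|_{\rm TV}\le\Phi(Y)-\sum_bp_b\Phi(Y_b)$.
\end{itemize}
Here $\|\mu-\nu\|_{\rm TV}$ is the supremum of $\int f\,d(\mu-\nu)$ over smooth $f$ with $|f|\le1/2$. We claim that, for every $m$,
\begin{equation}
H^*(m,\eps)\le2(1+dC)\log d.
\label{attack}
\end{equation}

A \emph{split} of $Z\in\Omega$ is a convex decomposition $Z=\sum_{j=1}^{d^2}\pi_jZ_j$ in $\Omega$. We need the following form of Strassen's theorem \cite{Strassen}: if $\alpha\preceq\beta$, there is a random split such that $Z$ has law $\alpha$ and $Z_j$, drawn with probability $\pi_j$, has law $\beta$.

To see this, note that the pairs of laws obtained from random splits form a weak-$*$ compact convex set. If $(\alpha,\beta)$ were outside it, separation would give continuous $f,g$ with $f(Z)\le\sum_j\pi_jg(Z_j)$ for all splits and $\int f\,d\alpha>\int g\,d\beta$. Since $\dim\Omega=d^2-1$, Carath\'eodory's theorem shows that the minimum of $\sum_j\pi_jg(Z_j)$ over splits of $Z$ is the convex envelope $\check g(Z)$. This envelope is lower semicontinuous, and hence an increasing limit of continuous convex functions. Thus
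\[
\int f\,d\alpha\le\int\check g\,d\alpha\le\int\check g\,d\beta\le\int g\,d\beta,
\]
a contradiction. By scaling, the statement also holds for finite measures.

A receiver can perform a split. If the accumulated Kraus operator is proportional to $Z^{1/2}$, the instrument $K_j=(\pi_jZ_j)^{1/2}Z^{-1/2}$ makes it proportional to $Z_j^{1/2}$. When the input of the chain is $I/d$, outcome $j$ has probability $\pi_j$. A branch that has probability $p$ on this input and ends at $Z$ has effect $d\,pZ$.

We now describe Eve's chain by its action on $I/d$. The receivers forward $h$ and $Z$, and all their classical random choices come from $\omega$. They maintain the following invariant: history $h$ has probability $w_h$, and given $h$ the matrix $Z$ has law $\mu_{Y_h}$. One initial random split of $I/d$ establishes the invariant, by $(i)$ and Jensen's inequality.

Given $h$ and $y$, let $\nu=\sum_bp_b\mu_{Y_{hyb}}$, and let $\kappa=\mu_{Y_h}\wedge\nu$ be the common part of the two measures. By $(ii)$, $\mu_{Y_h}-\kappa\preceq\nu-\kappa$. With probability $(d\kappa/d\mu_{Y_h})(Z)$, the receiver leaves the system alone. Otherwise it performs a random split that carries $\mu_{Y_h}-\kappa$ to $\nu-\kappa$, drawn conditionally on $Z$. Leaving common mass in place is a standard device in martingale couplings \cite{Hobson}. Now $Z$ has law $\nu$. The receiver outputs $b$ with probability $p_b\,(d\mu_{Y_{hyb}}/d\nu)(Z)$, which restores the invariant.

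By $(i)$, the effect of $h$ averaged over the seed is $d\,w_h\mathcal D_\eps(Y_h)=\mathcal D_\eps(M_h)$. The attack therefore reproduces the complete correlation, for all inputs.

The probability of a split at $h$ is $\|\mu_{Y_h}-\nu\|_{\rm TV}$. Along the inputs $\mathbf y^*$, the bounds in $(iii)$ telescope, so the expected number of splits after the initial one is at most $C$. Every state satisfies $\rho\le d\,(I/d)$, so this expectation is at most $dC$ on any input state. Given $\omega$, the outputs are a function of the outcomes $j$ of the splits. Whether a receiver splits is determined by $\omega$ and the earlier outcomes. By the chain rule, $H(\mathbf b|\omega)$ is at most $\log d^2$ times the expected number of splits.

Finally, only finitely many averages over $\omega$ matter, namely the effects and this entropy. By Carath\'eodory's theorem, the seed can be taken to have finitely many values. This proves Eq.~\eqref{attack}. The same construction with point masses at $\mathcal D_\eps(Y)$ uses no initial split and at most one split per receiver. It gives $H^*(m,\eps)\le2m\log d$.

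\subsubsection{The optimal attack rate for qubit sources}

It remains to construct the measures $\mu_Y$. For $d=2$, identify $\Omega$ with the Bloch ball and lift $Y$ to the point $\zeta=(\sqrt{1-|Y|^2},Y)$ of the sphere $S^3$. Define $t$ by $\ee^{-3t}=1-\eps$. Run the heat flow generated by the Laplacian of $S^3$ for time $t$ from $\zeta$, and let $\mu_Y$ be the law of the last three coordinates.

On functions of three coordinates, the Laplacian of $S^l$ acts as
\[
\mathcal L_l=\nabla^2-\mathcal E(\mathcal E+l-1),\qquad \mathcal E=Y\cdot\nabla.
\]
Since $\mathcal L_3Y=-3Y$, property $(i)$ holds.

For a fixed direction $v$, we have $\partial_v^2\mathcal E=(\mathcal E+2)\partial_v^2$. It follows that $\partial_v^2\mathcal L_3=(\mathcal L_7-8)\partial_v^2$, an analogue of the derivative rule for Gegenbauer polynomials. For polynomials $f$, therefore,
\begin{equation}
\partial_v^2\,\ee^{t\mathcal L_3}f=\ee^{-8t}\,\ee^{t\mathcal L_7}\,\partial_v^2f.
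\end{equation}
The heat flow on $S^7$ preserves nonnegativity. Hence $Y\mapsto\int f\,d\mu_Y$ is convex whenever the polynomial $f$ is convex on the ball. Such polynomials are uniformly dense in the continuous convex functions: dilate, mollify, add a small multiple of $|Y|^2$, and approximate in $C^2$. This proves $(ii)$.

For $(iii)$, take smooth $f$ with $|f|\le1/2$. Let $P_t$ be the heat semigroup of $S^3$ and put $F=P_tf$. On a compact manifold of nonnegative Ricci curvature, $\|\nabla P_\tau g\|_\infty\le\|g\|_\infty/\sqrt{2\tau}$ \cite[Sec.~4.7]{BGL}. Every unit-speed geodesic of $S^3=SU(2)$ is an integral curve of a unit left-invariant field $J$, and $J$ commutes with $P_\tau$. The second derivative of $F$ along any such geodesic thus satisfies
\begin{equation}
|J^2F|=|JP_{t/2}JP_{t/2}f|\le\frac1{2t}.
\label{hessian}
\end{equation}

Let $\zeta(\tau)$ be the lift of a line $Y+\tau v$ in the open ball. Its acceleration in $\mathbb R^4$ is $\zeta''=(-|\zeta'|^2/\zeta_0,0,0,0)$. Write $\zeta_0=\sin\beta$ with $0<\beta\le\pi/2$. The function $F$ is even in $\zeta_0$, so $\partial_\beta F=0$ on the equator. Meridians are geodesics, so Eq.~\eqref{hessian} gives $|\partial_\beta F|\le\beta/(2t)$. The zeroth component of the spherical gradient is $\cos\beta\,\partial_\beta F$. Consequently,
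\[
\Big|\frac{d^2F}{d\tau^2}\Big|=\big|\operatorname{Hess}F(\zeta',\zeta')+\nabla F\cdot\zeta''\big|\le\frac{1+\beta\cot\beta}{2t}\,|\zeta'|^2\le\frac{|\zeta'|^2}t.
\]
Let $S(Y)$ be the von Neumann entropy in nats. Put $r=|Y|$, and split $v$ into radial and tangential parts. Then
\[
|\zeta'|^2=\frac{v_\parallel^2}{1-r^2}+v_\perp^2\le\frac{v_\parallel^2}{1-r^2}+\frac{\operatorname{artanh}r}{r}\,v_\perp^2=-\frac{d^2S}{d\tau^2}.
\]
Both functions $S/t\pm F$ are therefore concave on the ball, including its boundary by continuity. This is $(iii)$ with $\Phi=S/t$ and $C=(\ln2)/t\le3(\ln2)/\eps$. Equation~\eqref{attack} now gives
\[
H^*(m,\eps)\le2+\frac{12\ln2}{\eps}\le2+\frac9\eps,
\]
which completes the proof of Eq.~\eqref{lawH}.

\subsubsection{The attack for sources of higher rank}

Fix a random complex $d\times d$ matrix $R$ whose density is smooth, depends only on the Hilbert--Schmidt norm, and is supported in $\|R\|_2\le1/2$. Put $T=I+\sqrt\eps R$ and $\gamma=\mathbb E\|R\|_2^2/d$. Then
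\[
\mathbb E\,TXT^\dagger=(1+\eps\gamma)\mathcal D_{\eps_1}(X),\qquad \eps_1=\frac{\eps\gamma}{1+\eps\gamma}\le\frac\eps2.
\]
Define $\eps_2\ge\eps/2$ by $(1-\eps_1)(1-\eps_2)=1-\eps$. Extend functions on $\Omega$ to the positive cone by homogeneity of degree one, and set
\[
\int f\,d\mu_Y=\frac{\mathbb E f(TXT^\dagger)}{1+\eps\gamma},\qquad X=\mathcal D_{\eps_2}(Y).
\]
This is a probability measure satisfying $(i)$. Property $(ii)$ holds because homogeneous extension preserves convexity and $TXT^\dagger$ is linear in $Y$.

For $(iii)$, take smooth $f$ with $|f|\le1/2$ on $\Omega$, vary $X$ along a line $X+\tau U$, and put $W=X^{-1/2}UX^{-1/2}$. Diagonalize $X$ with eigenvalues in decreasing order. Let $I+\tau W=C_\tau C_\tau^\dagger$ be the lower-triangular Cholesky factorization. Then $X+\tau U=A_\tau XA_\tau^\dagger$ with $A_\tau=X^{1/2}C_\tau X^{-1/2}$. This conjugation does not enlarge any lower-triangular entry. Hence $A_0=I$, $A_0'=O_d(\|W\|_2)$ and $A_0''=O_d(\|W\|_2^2)$.

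Replacing $T$ by $TA_\tau$ amounts to replacing $R$ by $RA_\tau+(A_\tau-I)/\sqrt\eps$. At $\tau=0$, the second derivative of the density of this matrix is $O_d(\|W\|_2^2/\eps)$. It is supported in $\|R\|_2\le1/2$, where the integrand is uniformly bounded. Thus, for a constant $c_d$,
\[
\Big|\frac{d^2}{d\tau^2}\int f\,d\mu_Y\Big|\le\frac{c_d}\eps\tr W^2=-\frac{c_d}\eps\,\frac{d^2}{d\tau^2}\ln\det X.
\]
As before, $(iii)$ follows, now with $\Phi=(c_d/\eps)\ln\det(d\,X/\eps_2)$. Since $(\eps_2/d)^d\le\det X\le d^{-d}$, we can take $C=(c_d\,d/\eps)\ln(2/\eps)$. This completes the proof of Theorem~\ref{randomness}.

\subsection{The two-chain-shaped network with one untrusted state}

For $n=1$, the inner-product assumption is empty and the network is a sequential Bell test. Let Alice and the Bobs honestly share
\[
\rho_\eps=(1-\eps)|\Phi^+\rangle\langle\Phi^+|+\eps I/4.
\]
The infima defining $H(P)$ and $H_{\min}(P)$ now run over all states on $\mathcal H_A\otimes\mathcal H_B\otimes\mathcal H_E$ and all measurements that reproduce $P$. No level of the hierarchy is exact here, but the optimal randomness obeys the same laws.

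\begin{theorem}\label{DI}
For $m\ge2$ and $\eps>0$ below an absolute constant, the largest von Neumann entropy of the Bobs' outputs that can be certified device-independently from $\rho_\eps$ is $\Theta(\min\{m,1/\eps\})$. For binary outputs, the largest min-entropy lies between $\min\{m,\log(1/\eps)\}-16$ and $\min\{m,\log(1/\eps)\}$. Two inputs for Alice and three for each Bob suffice.
\end{theorem}

\subsubsection{Randomness certification based on tilted CHSH tests}

Alice measures $A_0=\sigma_z$ or $A_1=\sigma_x$. On input $0$, each Bob acts as before and forwards the string $s$. Without noise, $s$ occurs with probability $w_s$ and leaves a state proportional to $\ee^{u_s/2}|00\rangle+\ee^{-u_s/2}|11\rangle$. On his two other inputs, the next Bob measures along the Bloch directions of $\sigma_z\pm\sigma_x/\cosh u_s$. The behavior of later receivers after such a test is irrelevant.

Let $r=\langle A_0\rangle$, and let $v$ be half the CHSH value between Alice and this Bob. Conditioned on $s$, their noiseless values are
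\[
r_s=\tanh u_s,\qquad v_s=\sqrt{2-r_s^2}.
\]
With noise, $s$ still has probability $w_s$, and the two values are multiplied by $1-\eps$.

Every quantum correlation satisfies the tilted CHSH bound $\beta|r|+2|v|\le\sqrt{8+2\beta^2}$ for $0\le\beta\le2$ \cite{AMP}, which is also used in Ref.~\cite{Curchod}. It implies $r^2+v^2\le2$. Indeed, take $\beta=2|r/v|$ if $|v|>|r|$, and use $|r|\le1$ otherwise.

Take any realization and any measurement of Eve. Let $w$ be the probability of $(s,e)$, and let $(r,v)$ now denote the values conditioned on this event. Then $(r-r_s)^2\le4-2(rr_s+vv_s)$, so
\begin{equation}
\sum_e w\,(r-r_s)^2\le4\eps w_s.
\end{equation}
Let the outcomes $A_0=+1$ and $A_0=-1$, each of probability $1/2$, play the roles of the preparations $0$ and $1$. Then
\[
a_{s,e}=w(1+r),\qquad \tilde a_{s,e}=w(1-r)\frac{1+r_s}{1-r_s}.
\]
Their difference is $2w(r-r_s)/(1-r_s)$, and the larger of them is at least $w(1+r_s)$. Therefore
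\[
\sum_e\xi_{s,e}^2\le\sum_e\frac{4w(r-r_s)^2}{(1-r_s)^2(1+r_s)}\le16\eps\,w_s(1+r_s)\cosh^4u_s.
\]
This is Eq.~\eqref{key} with a new $\delta_s$. By Eq.~\eqref{moments} and the symmetry $s\mapsto-s$, we have $\Delta\le44\eps$.

Equations~\eqref{rate} and \eqref{guess} thus hold with $\Delta=44\eps$, conditioned on $A_0=+1$. Reversing all signs gives the same bounds for $A_0=-1$. Giving Eve the value of $A_0$ can only help her, so they also hold unconditionally. Taking $N=\min\{m-1,\lfloor1/(22000\eps)\rfloor\}$ in Eq.~\eqref{rate} certifies at least $N/8$ bits. Since $4+29\sqrt{44}<2^8$, Eq.~\eqref{guess} gives the min-entropy bound.

\subsubsection{The limit on local and global randomness}

We have $\rho_\eps=(\mathrm{id}\otimes\mathcal D_\eps)(|\Phi^+\rangle\langle\Phi^+|)$. Eve can distribute $|\Phi^+\rangle$ and replace the Bobs by any of the chains constructed above. Their average effects are $\mathcal D_\eps(M_h)$, so the correlation is unchanged for all measurements of Alice. The upper bounds in Eqs.~\eqref{lawH} and \eqref{lawmin} therefore apply, which proves Theorem~\ref{DI}.

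If Alice also has a chain, write $1-\eps=(1-\eps')^2$, so that $\eps'\ge\eps/2$. Eve attacks the two chains with independent seeds and noise $\eps'$ each. The certified entropy of all outputs together is then at most $4+36/\eps$, for any lengths of the chains.

\section{Conclusion}

We have shown that the hierarchy for P\&M quantum multi-chain-shaped networks terminates if and only if at most one chain has a choice of inputs. In that case the quantum set, including an eavesdropper, has an exact description by small positive matrices. From this description we obtained the optimal scaling of sequential randomness. One qubit with depolarizing noise $\eps$ supports $\Theta(1/\eps)$ certified bits of von Neumann entropy, but only $\log(1/\eps)-O(1)$ bits of min-entropy. An analysis based on the single-round guessing probability therefore underestimates the rate of a long chain exponentially. The same conclusions hold device-independently.

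Several questions remain. Our upper and lower constants are far apart, and at percent-level noise our explicit lower bounds do not replace numerical bounds for short chains. For rank $d\ge3$, we do not know whether the logarithmic factor in the upper bound is needed. Equations~\eqref{rate} and \eqref{guess} apply to any noise through the observed quantity $\Delta$ of Eq.~\eqref{witness}, but we proved optimality only for depolarizing noise. Finally, we assumed that the correlation is known exactly. A finite-size analysis would be needed for a practical protocol.

\end{document}
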